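\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{wide, label=\textup{(\roman*)}, labelindent=0pt, itemsep=.05in}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dF}{\dim_{\rm F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fourier dimension of multiple points]
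{On the Fourier dimension of the multiple points\\ of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$-multiple points of a fractional Brownian motion $X:\R^N\to\R^d$ almost surely form a Salem set, for all $k$, $N$, $d$ and all Hurst parameters. In particular, the double points of Brownian motion in $\R^3$ have Fourier dimension $1$. The Salem property persists when the $k$ times are restricted to an arbitrary Borel set, which extends Kahane's theorem on images $X(E)$ to intersections $X(E_1)\cap\dots\cap X(E_k)$. The proof combines a moment estimate with a resampling argument. It also applies to the linear stochastic heat equation and to Brownian motion indexed by a tree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite Borel measure $\mu$ on $\R^d$, set $\hat\mu(\xi)=\int e^{-i\xi\cdot x}\mu(dx)$. The Fourier dimension of an analytic set $A\subset\R^d$ is
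\[
\dF A=\sup\big\{\beta\in[0,d]:\ |\hat\mu(\xi)|\lesssim(1+|\xi|)^{-\beta/2}
\text{ for some probability $\mu$ with }\mu(A)=1\big\}.
\]
Here $\lesssim$ denotes an inequality up to a finite constant, and the empty set has dimension $0$. Three features of this notion are relevant below (see \cite{M15} for background).

\begin{enumerate}[label=\textbf{(\roman*)}]
\item It never exceeds the Hausdorff dimension $\dH A$. When the two agree, $A$ is called a \emph{Salem set}.
\item Fourier decay passes to orthogonal projections. A Salem set of dimension $s$ therefore projects onto every $l$-dimensional subspace in a set of dimension $\min\{l,s\}$, with no exceptional direction.
\item The Salem property is not inherited by intersections, even in general position. Two spheres in $\R^3$ are Salem, but they meet in a planar circle, which has Fourier dimension $0$ in $\R^3$.
\end{enumerate}

Let $X=(X^1,\dots,X^d)$ be a fractional Brownian motion on $\R^N$ with Hurst parameter $H\in(0,1)$. That is, $X$ is a continuous centered Gaussian field with i.i.d.\ coordinates, $X(0)=0$ and $\E(X^1(a)-X^1(b))^2=|a-b|^{2H}$. The Salem property has been examined for several of the random sets that $X$ generates.

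\begin{enumerate}[label=\textbf{(\arabic*)}]
\item \emph{Images.} Kahane \cite{K85} proved that $X(E)$ is almost surely Salem for each compact set $E$. Shieh and Xiao \cite{SX06} extended this to a large class of Gaussian fields.
\item \emph{Level sets.} Kahane asked whether level sets and graphs are Salem, see \cite{K93} and \cite[Question 2.15]{SX06}. For the zero set with $N=d=1$ the answer is positive \cite{Mu18}.
\item \emph{Graphs.} For $N=d=1$ the answer is negative, since no graph in the plane has Fourier dimension above $1$ \cite{FOS14}.
\end{enumerate}

This paper settles the same problem for another classical family, the sets of multiple points. Their study for Brownian motion goes back to Dvoretzky, Erd\H os and Kakutani \cite{DEK50}, and their Hausdorff dimension in that case was found by Taylor \cite{Ta66} and Fristedt \cite{F67}. Fractional Brownian motion has $k$-multiple points if and only if $kN>(k-1)Hd$, by work of K\^ono \cite{Ko78}, Goldman \cite{G81}, Rosen \cite{R84} and Talagrand \cite{T98}. Wu and Xiao \cite{WX10} computed the Hausdorff dimension of the intersection of two independent ranges, and the critical dimension for more general fields is treated in \cite{DLMX21}. We are not aware of an earlier determination of the Fourier dimension, even for the double points of Brownian motion in $\R^3$. In view of (iii), it cannot be deduced from the Salem property of images.

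We allow an arbitrary constraint on the times. Let $k\ge1$, let $E\subset(\R^N)^k$ be a Borel set of $k$-tuples of distinct points, and put
\begin{equation}\label{eq:ME}
M(E)=\big\{x\in\R^d:\ X(t_1)=\dots=X(t_k)=x\ \text{ for some }(t_1,\dots,t_k)\in E\big\}.
\end{equation}
For example, $M(E_1\times\dots\times E_k)=X(E_1)\cap\dots\cap X(E_k)$ when the $E_i$ are disjoint. For $r\in(0,1]^k$ write
\begin{equation}\label{eq:w}
r_*=\min_i r_i,\qquad w(r)=r_1\cdots r_k/r_* .
\end{equation}
Let $\Delta(E)$ be the supremum of the numbers $s>0$ for which $E$ carries a probability measure $\sigma$ with
\begin{equation}\label{eq:box-euclid}
\sigma\big\{t:\ |t_i-a_i|^H\le r_i\text{ for all }i\big\}\lesssim r_*^{\,s}\,w(r)^d,
\qquad a\in(\R^N)^k,\ r\in(0,1]^k,
\end{equation}
and let $\Delta(E)=0$ if there is no such $s$. Our main result is the following.

\begin{theorem}\label{th:main}
For all $k,N,d\ge1$, all $H\in(0,1)$ and every Borel set $E$ as above:
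\begin{enumerate}
\item $M(E)$ is almost surely a Salem set;
\item the essential supremum of its dimension is $\min\{d,\Delta(E)\}$.
\end{enumerate}
\end{theorem}

The case $k=1$ is Kahane's theorem. For $k\ge2$ the dimension of $M(E)$ is random in general, and part (i) says that the two dimensions agree on almost every path, whatever their value. Part (ii) is in the spirit of the results of Kaufman \cite{Ka72} and Khoshnevisan and Xiao \cite{KX15} on the intersection of a Brownian image with a fixed set. When the times range over an open set, the value is deterministic.

\begin{theorem}\label{th:full}
Let $U\subset\R^N$ be open and non-empty, and let $M_k(U)$ be the set of points with at least $k$ preimages in $U$ under $X$. Almost surely,
\[
\dF M_k(U)=\dH M_k(U)=\min\Big\{d,\Big(\frac{kN}{H}-(k-1)d\Big)_+\Big\}.
\]
\end{theorem}

Thus the double points of Brownian motion in $\R^3$ have Fourier dimension $1$, and almost surely their projection onto every line has dimension $1$. The proof of Theorem \ref{th:main} has three ingredients.

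\begin{enumerate}[label=\textbf{(\roman*)}]
\item We replace the equations $X(t_i)=X(t_1)$ by $X(t_i)-X(t_1)=v_i$ and work with almost every $v$. This is the point of view of intersection local times \cite{GHR84,R84} and of slicing theorems \cite{M84}. The Cameron--Martin theorem brings us back to $v=0$.
\item Given a deterministic measure $\sigma$ satisfying \eqref{eq:box-euclid}, we bound the even moments of the Fourier transforms of its slices. As in Kahane's method \cite{K85}, either one integration variable is isolated and the integrand is negligible, or at least half of the variables are confined to small sets. Here each variable is a $k$-tuple, and the law is conditioned on all the coincidences. Local nondeterminism \cite{P78} controls both effects.
\item Step (ii) gives Fourier decay only with positive probability, and only for measures $\sigma$ chosen before the path is seen. To remove both restrictions, we build $\sigma$ from the path itself and then add a small independent copy $\eta X'$. For this copy $\sigma$ is deterministic, so (ii) applies. A second moment bound, uniform in $\eta$, shows that a fixed proportion of the slices survives the perturbation. Letting $\eta\to0$ then rules out a gap between the two dimensions.
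\end{enumerate}

\noindent
Section \ref{s:prelim} sets up the framework and the variance estimates. Section \ref{s:proof} proves both theorems, and Section \ref{s:other} treats two further Gaussian fields.

\section{Preliminary results}\label{s:prelim}

\subsection{Reduction to separated parameter sets}

It will be enough to let each of the $k$ times vary in its own compact set. We isolate the properties of $X$ that are used in that situation.

Let $T_1,\dots,T_k$ be compact metric spaces of diameter at most $1$. Let $T$ be their disjoint union, with the metric $\rho$ that equals $1$ between points of different components. We set $K=T_1\times\dots\times T_k$, $\mathcal C=C(T,\R^d)$ and $\rho(a,\emptyset)=1$. For a finite set $F\subset T$, we write $X^1(F)$ for the family $(X^1(b))_{b\in F}$.

\begin{definition}\label{def:adm}
A continuous centered Gaussian field $X:T\to\R^d$ with i.i.d.\ coordinates is \emph{admissible} if the following conditions hold.
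\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\E(X^1(a)-X^1(b))^2\lesssim\rho(a,b)^2$, and almost surely $X$ is H\"older continuous of every order $\gamma<1$ with respect to $\rho$.
\item For every $n$ there is $c_n>0$ such that $\Var(X^1(a)\mid X^1(F))\ge c_n\,\rho(a,F)^2$ whenever $a\in T$ and $\#F\le n$.
\item Each function $\one_{T_i}$ belongs to the Cameron--Martin space of $X^1$. That is, it has the form $a\mapsto\E[X^1(a)Y]$ with $\E Y^2<\infty$.
\end{enumerate}
\end{definition}

Put $m=(k-1)d$. We write vectors of $\R^m$ as $v=(v_2,\dots,v_k)$ with $v_i\in\R^d$, and we set $v_1=0$. Fix a Borel set $E\subset K$. For $f\in\mathcal C$, $t\in K$ and $v\in\R^m$, define
\begin{gather*}
Df(t)=\big(f(t_i)-f(t_1)\big)_{2\le i\le k},\\
S(f,v)=\{t\in E:\ Df(t)=v\},\qquad M(f,v)=\{f(t_1):\ t\in S(f,v)\}.
\end{gather*}
The set $M(f,v)$ is analytic, and $M(X,0)$ is the set of multiple points. When $k=1$, the space $\R^0$ is a point, $\Leb$ is the unit mass on it and empty products equal $1$.

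We will often change the reference coordinate by means of the linear maps $A_lv=(v_i-v_l)_{i\ne l}$, where $1\le l\le k$. They satisfy
\begin{equation}\label{eq:A}
A_lDf(t)=\big(f(t_i)-f(t_l)\big)_{i\ne l},\qquad|\det A_l|=1,
\end{equation}
since $A_l$ and its inverse have integer entries.

\begin{definition}\label{def:box}
For $a\in K$ and $r\in(0,1]^k$, let $Q(a,r)=\{t\in K:\rho(t_i,a_i)\le r_i\text{ for all }i\}$. A \emph{box measure of order $s>0$} is a non-zero finite Borel measure $\sigma$ carried by $E$ such that, in the notation \eqref{eq:w},
\[
\sigma(Q(a,r))\lesssim r_*^{\,s}\,w(r)^d\qquad\text{for all $a$ and $r$.}
\]
We let $\Delta(E)$ be the supremum of the orders of box measures, or $0$ if there is none.
\end{definition}

Theorem \ref{th:main} will be deduced from the following statement.

\begin{theorem}\label{th:general}
If $X$ is admissible and $E\subset K$ is Borel, then $M(X,0)$ is almost surely a Salem set. The essential supremum of its dimension is $\min\{d,\Delta(E)\}$.
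\end{theorem}

To verify (A2) we use the test function argument of Pitt \cite{P78}. Suppose that $h(\cdot)=\E[X^1(\cdot)Y]$ satisfies $h(a)=1$ and vanishes on $F$. Then $\E[(X^1(a)-\sum_{b\in F}u_bX^1(b))Y]=1$ for all coefficients $u_b$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pitt}
\Var(X^1(a)\mid X^1(F))\ge1/\E Y^2 .
\end{equation}

\begin{lemma}\label{lem:fbm}
Let $T_1,\dots,T_k$ be disjoint closed cubes in $\R^N\setminus\{0\}$ of diameter at most $1$, each with the metric $|a-b|^H$. Then fractional Brownian motion is admissible on $T$.
\end{lemma}

\begin{proof}
Condition (A1) follows from Kolmogorov's criterion. The field $X^1$ is a constant multiple of the white noise integral of $(e^{ia\cdot z}-1)|z|^{-H-N/2}$. By Fourier inversion, every real $h\in C_c^\infty(\R^N\setminus\{0\})$ is therefore of the form $\E[X^1(\cdot)Y]$, with
\[
\E Y^2\lesssim\int_{\R^N}|\hat h(z)|^2|z|^{N+2H}dz .
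\]
This gives (A3). For (A2), fix a smooth function $\psi$ supported in the open unit ball with $\psi(0)=1$. Fix $c\in(0,1)$ smaller than all the distances between the sets $T_1,\dots,T_k,\{0\}$. If $\rho(a,F)>0$, take $h=\psi((\cdot-a)/R)$ with $R=c\,\rho(a,F)^{1/H}$. Then $h$ vanishes on $F$ and $\E Y^2\lesssim R^{-2H}$, so \eqref{eq:pitt} applies.
\end{proof}

From now until the end of the proof of Theorem \ref{th:general}, $X$ is an admissible field and $P$ is its law on $\mathcal C$.

\subsection{Measures on the slices}

We need three standard facts about analytic sets.
\begin{itemize}
\item They are universally measurable \cite[Theorem 21.10]{Ke95}.
\item A Borel subset of a product of Polish spaces admits a universally measurable selection over its projection (Jankov--von Neumann, \cite[Theorem 18.1]{Ke95}).
\item An analytic set in $\R^d$ of Hausdorff dimension greater than $s$ carries a probability measure giving mass $\lesssim R^s$ to all balls of radius $R$ (Frostman's lemma, \cite[Appendix B]{BP17}).
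\end{itemize}

\begin{lemma}\label{lem:select}
Let $s>0$.
\begin{enumerate}
\item The conditions $\dH M(f,v)>s$ and $\dF M(f,v)\ge s$ define analytic subsets of $\mathcal C\times\R^m$.
\item Let $f\in\mathcal C$, and let $V\subset\R^m$ be a Borel set of positive measure on which $\dH M(f,v)>s$. There exist a Borel set $V'\subset V$ of positive measure, a constant $L$ and a Borel family $(\nu_v)_{v\in V'}$ of probability measures on $K$ such that $\nu=\nu_v$ satisfies
\begin{equation}\label{eq:frostman}
\nu(S(f,v))=1,\qquad\nu\{t:|f(t_1)-x|<R\}\le LR^s\quad\text{for all $x\in\R^d$, $R>0$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By selection, every probability measure on $M(f,v)$ is the image under $t\mapsto f(t_1)$ of a probability measure on $S(f,v)$. Let $\mathcal H_{s,L}$ be the set of triples $(f,v,\nu)$, with $\nu$ a probability measure on $K$, that satisfy \eqref{eq:frostman}. This set is Borel. Indeed, $\nu(E)=1$ is a Borel condition, while $\int|Df-v|\,d\nu=0$ and the bound on balls are closed conditions.

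By Frostman's lemma and the mass distribution principle, $\{\dH M(f,v)>s\}$ is the union of the projections of $\mathcal H_{s',L}$ over rational $s'>s$ and integers $L$. It is therefore analytic. Replacing the bound on balls by the closed condition
\[
\Big|\int e^{-i\xi\cdot f(t_1)}\nu(dt)\Big|\le L(1+|\xi|)^{-\beta/2}\quad\text{for all }\xi,
\]
and intersecting over rational $\beta\in(0,s)$, proves the second claim in (i) for $s\le d$. For $s>d$ the set is empty.

For (ii), choose $L$ so that the set of $v\in V$ for which \eqref{eq:frostman} has a solution $\nu$ has positive measure. A measurable selection $v\mapsto\nu_v$ exists on this set, and it is Borel on a Borel subset $V'$ of full measure.
\end{proof}

The next lemma shows that the level $v=0$ behaves like a typical level.

\begin{lemma}\label{lem:CM}
Let $\mathcal B\subset\mathcal C\times\R^m$ be universally measurable, and suppose that membership of $(f,v)$ in $\mathcal B$ depends only on the set $M(f,v)$. Then $\PP((X,0)\in\mathcal B)>0$ if and only if $(P\otimes\Leb)(\mathcal B)>0$.
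\end{lemma}

\begin{proof}
Let $h_v=\sum_{i\ge2}v_i\one_{T_i}$. Then $M(X+h_v,v)=M(X,0)$. By (A3) and the Cameron--Martin theorem, the law of $X+h_v$ is equivalent to $P$. Hence, for each $v$, the probabilities $\PP((X,v)\in\mathcal B)$ and $\PP((X,0)\in\mathcal B)$ vanish together. Fubini's theorem completes the proof.
\end{proof}

\subsection{Estimates for conditional variances}

For $t\in K$ and a finite set $F\subset T$, put
\[
r(t,F)=\big(\rho(t_1,F),\dots,\rho(t_k,F)\big)\in[0,1]^k .
\]
The constants in this subsection depend on $n$, but not on the points involved.

\begin{lemma}\label{lem:var}
Let $t\in K$, $\#F\le n$ and $r=r(t,F)$. For every $u\in\R^k$,
\[
\Var\Big(\sum_{i=1}^ku_iX^1(t_i)\,\Big|\,X^1(F)\Big)\gtrsim\max_i u_i^2r_i^2 .
\]
\end{lemma}

\begin{proof}
Fix $i$ and condition also on $X^1(t_l)$ for all $l\ne i$, which can only decrease the variance. These new points are at distance $1\ge r_i$ from $t_i$. Now apply (A2).
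\end{proof}

Consider an array $\mathbf t=(t^1,\dots,t^n)\in K^n$. Let $\Gamma(\mathbf t)$ be the covariance matrix of the vector $(DX^1(t^j))_{j\le n}$. Let $F_j$ be the set of all coordinates of $t^1,\dots,t^{j-1}$, and set $r^j=r(t^j,F_j)$.

\begin{lemma}\label{lem:det}
If all entries of $r^1,\dots,r^n$ are positive, then $\det\Gamma(\mathbf t)\gtrsim\prod_{j=1}^nw(r^j)^2$.
\end{lemma}

\begin{proof}
The determinant is the product over $j$ of the determinants of the covariance matrices of $DX^1(t^j)$ given $DX^1(t^1),\dots,DX^1(t^{j-1})$. Each factor decreases if we condition on $X^1(F_j)$ instead. Let $l$ be an index with $r^j_l=r^j_*$. By \eqref{eq:A}, we may replace $DX^1(t^j)$ by $(X^1(t^j_i)-X^1(t^j_l))_{i\ne l}$ without changing the determinant. By Lemma \ref{lem:var}, the conditional covariance of this vector dominates a constant multiple of the diagonal matrix with entries $(r^j_i)^2$, $i\ne l$. The determinant of that diagonal matrix is $w(r^j)^2$.
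\end{proof}

The definition of a box measure is designed to absorb this singularity. Call $\delta\in(0,1]^k$ \emph{dyadic} if its entries are powers of $1/2$. At most $k(p+1)^{k-1}$ dyadic vectors have $\delta_*=2^{-p}$. Hence, for $0<s'<s$ and $0<\lambda\le1$,
\begin{equation}\label{eq:dyadic}
\sum_{\delta\text{ dyadic},\ \delta_*\le2\lambda}\delta_*^{\,s}\lesssim\lambda^{s'} .
\end{equation}

\begin{lemma}\label{lem:int}
Let $\sigma$ be a box measure of order $s$, let $0<s'<s$ and let $\#F\le n$. Then $r(t,F)_*>0$ for $\sigma$-almost every $t$, and for $0<\lambda\le1$,
\[
\int_K\one_{\{r(t,F)_*\le\lambda\}}\;w(r(t,F))^{-d}\,\sigma(dt)\lesssim\lambda^{s'} .
\]
In particular, the integral without the indicator is bounded.
\end{lemma}

\begin{proof}
Letting one radius tend to $0$ in Definition \ref{def:box} shows that $\sigma\{t:t_i=b\}=0$ for all $i$ and $b$. This proves the first claim.

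For dyadic $\delta$, consider the set where $\delta_i/2<\rho(t_i,F)\le\delta_i$ for all $i$. It is covered by at most $(n+1)^k$ boxes $Q(a,\delta)$. Here we take $a_i\in F\cap T_i$ if $\delta_i<1$, and any fixed $a_i\in T_i$ if $\delta_i=1$. On this set $w(r(t,F))\ge2^{-k}w(\delta)$, so its contribution to the integral is $\lesssim\delta_*^{\,s}$. Only vectors with $\delta_*\le2\lambda$ contribute, and \eqref{eq:dyadic} gives the result.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Let $\sigma$ be a deterministic box measure of order $s$. Let $g\in\mathcal C$ be deterministic, let $\eta>0$, and set $G=g+\eta X$. Denote by $\varphi_\ep$ the density of the Gaussian law $\mathcal N(0,\ep^2\mathrm{Id})$ on $\R^m$. We study the regularized Fourier transforms
\[
I_\ep(v,\xi)=\int_K\varphi_\ep\big(DG(t)-v\big)\,e^{-i\xi\cdot G(t_1)}\,\sigma(dt).
\]
Our first key estimate is uniform in the regularization and in the level.

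\begin{lemma}\label{lem:moment}
For every integer $q\ge1$ and every $\beta\in(0,s)$, there is $C<\infty$ such that
\[
\E|I_\ep(v,\xi)|^{2q}\le C(1+|\xi|)^{-q\beta}\qquad\text{for all $\ep>0$, $v\in\R^m$, $\xi\in\R^d$.}
\]
\end{lemma}

\begin{proof}
Put $n=2q$, and fix $s'\in(\beta,s)$ and $\lambda\in(0,1]$. Constants may depend on $q,\eta,\sigma,s',\beta$, but not on $\ep,v,\xi,\lambda$.

\step{Step 1: Gaussian conditioning.}
Let $e_j=1$ for $j\le q$ and $e_j=-1$ for $j>q$. With $\Phi=\xi\cdot\sum_je_jG(t^j_1)$, we have
\begin{equation}\label{eq:expand}
\E|I_\ep(v,\xi)|^{n}=\int_{K^n}\E\Big[e^{-i\Phi}\prod_{j=1}^n\varphi_\ep\big(DG(t^j)-v\big)\Big]\,\sigma^{\otimes n}(d\mathbf t).
\end{equation}
Let $Z_1,\dots,Z_n$ be standard Gaussian vectors in $\R^m$, independent of each other and of $X$. Set $W=(DG(t^j)+\ep Z_j)_{j\le n}$. The expectation inside \eqref{eq:expand} is the value at $(v,\dots,v)$ of the continuous density of the complex measure $\E[e^{-i\Phi};W\in\cdot\,]$. Since $(\Phi,W)$ is Gaussian, its modulus equals
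\[
p_W(v,\dots,v)\,\exp\big(-\tfrac12\Var(\Phi\mid W)\big),
\]
where $p_W$ is the density of $W$.

The covariance of $W$ dominates that of $(\eta DX(t^j))_{j\le n}$, so
\[
p_W\lesssim\Theta(\mathbf t):=(\det\Gamma(\mathbf t))^{-d/2}.
\]
Next, condition on all the $DX(t^j)$ and $Z_j$. Since the coordinates of $X$ are i.i.d., we obtain $\Var(\Phi\mid W)\ge\eta^2|\xi|^2\Lambda(\mathbf t)$, where
\[
\Lambda(\mathbf t)=\Var\Big(\sum_je_jX^1(t^j_1)\,\Big|\,DX^1(t^1),\dots,DX^1(t^n)\Big).
\]
Consequently,
\begin{equation}\label{eq:reduced}
\E|I_\ep(v,\xi)|^{n}\lesssim\int_{K^n}\Theta(\mathbf t)\,e^{-\eta^2|\xi|^2\Lambda(\mathbf t)/2}\,\sigma^{\otimes n}(d\mathbf t).
\end{equation}
The function $\Theta$ is symmetric in $t^1,\dots,t^n$, and Lemma \ref{lem:det} gives, almost everywhere,
\begin{equation}\label{eq:Theta}
\Theta(\mathbf t)\lesssim\prod_{j=1}^nw(r^j)^{-d}.
\end{equation}
The vector $r^j$ depends only on $t^1,\dots,t^j$. Integrating in the order $t^n,\dots,t^1$ and using Lemma \ref{lem:int} each time, we find $\int\Theta\,d\sigma^{\otimes n}<\infty$.

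To an array $\mathbf t$ we now attach a graph on $\{1,\dots,n\}$. Two distinct vertices $j$ and $j'$ are joined if $\rho(t^j_i,t^{j'}_i)\le\lambda$ for at least one $i$.

\step{Step 2: Arrays with an isolated vertex.}
Suppose that $j_0$ is isolated. The conditional variance $\Lambda(\mathbf t)$ is the infimum of
\[
\Var\Big(\sum_{j=1}^n\sum_{i=1}^ku^j_iX^1(t^j_i)\Big)
\]
over the coefficients satisfying $\sum_iu^j_i=e_j$ for each $j$. For any such coefficients, $|u^{j_0}_i|\ge1/k$ for some $i$. Let $F$ be the set of coordinates of all the tuples other than $t^{j_0}$. Every entry of $r(t^{j_0},F)$ is at least $\lambda$, so Lemma \ref{lem:var} yields $\Lambda(\mathbf t)\gtrsim\lambda^2$. These arrays therefore contribute $\lesssim\exp(-c|\xi|^2\lambda^2)$ to \eqref{eq:reduced}, for some $c>0$.

\step{Step 3: Arrays without an isolated vertex.}
In this case the graph has at most $q$ connected components. List the components one after another, ordering each so that every vertex but the first is joined to an earlier one. After this permutation of $t^1,\dots,t^n$, at least $q$ indices $j$ satisfy $r^j_*\le\lambda$. By the symmetry of $\Theta$ and by \eqref{eq:Theta}, the contribution of these arrays is at most a constant times
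\[
n!\sum_{\substack{J\subset\{1,\dots,n\}\\ \#J=q}}\ \int_{K^n}\prod_{j=1}^nw(r^j)^{-d}\prod_{j\in J}\one_{\{r^j_*\le\lambda\}}\;\sigma^{\otimes n}(d\mathbf t).
\]
Integrate again in the order $t^n,\dots,t^1$. By Lemma \ref{lem:int}, each $j\in J$ produces a factor $\lesssim\lambda^{s'}$, and every other index produces a bounded factor. The total is $\lesssim\lambda^{qs'}$.

\step{Step 4: Conclusion.}
We have shown that
\[
\E|I_\ep(v,\xi)|^{2q}\lesssim\exp(-c|\xi|^2\lambda^2)+\lambda^{qs'}.
\]
Take $\lambda=1$ if $|\xi|\le1$, and $\lambda=|\xi|^{-\beta/s'}$ otherwise. Since $\beta<s'$, the first term then decays faster than any power of $|\xi|$.
\end{proof}

We now turn the moment bound into a statement about the slices. Set
\[
\ell(v)=\liminf_{p\to\infty}I_{1/p}(v,0),
\]
where $p$ runs over the integers. This is a jointly measurable function of $v$ and of the path.

\begin{proposition}\label{pr:slices}
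Almost surely, the image of $\sigma$ under $DG$ has density $\ell$, and
\[
\dF M(G,v)\ge\min\{s,d\}\qquad\text{for almost every $v$ such that $\ell(v)>0$.}
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:moment} with $q=1$ and $\xi=0$, together with Fatou's lemma. Almost surely, on each ball a subsequence of $I_{1/p}(\cdot,0)$ is bounded in $L^2$. These functions converge weakly to the image of $\sigma$ under $DG$, which is therefore absolutely continuous. By Lebesgue's differentiation theorem its density is $\ell$.

For such a path, disintegrate $\sigma=\int\sigma_v\,\ell(v)\,dv$. For $\ell(v)\,dv$-almost every $v$, the probability measure $\sigma_v$ is carried by $S(G,v)$. Its image $\mu_v$ under $t\mapsto G(t_1)$ is then carried by $M(G,v)$. For $\psi\in C(K)$, the differentiation theorem gives
\[
\int\psi(t)\,\varphi_{1/p}(DG(t)-v)\,\sigma(dt)\longrightarrow\ell(v)\int\psi\,d\sigma_v
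\]
for almost every $v$. By using a countable dense set of functions $\psi$ that contains the constant $1$, we may choose the exceptional set independently of $\psi$. In particular, for almost every $v$,
\begin{equation}\label{eq:conv}
I_{1/p}(v,\xi)\longrightarrow\ell(v)\,\hat\mu_v(\xi)\qquad\text{for all }\xi\in\R^d.
\end{equation}

Fix $0<\beta<\beta'<s$ and an integer $q$ with $q(\beta'-\beta)>d$. Lemma \ref{lem:moment}, applied with $\beta'$, gives
\[
\sup_{p,v}\ \E\int_{\R^d}|I_{1/p}(v,\xi)|^{2q}(1+|\xi|)^{q\beta}\,d\xi<\infty .
\]
By the theorems of Fatou and Fubini, almost surely the lower limit in $p$ of the $\xi$-integral is finite for almost every $v$. By \eqref{eq:conv} and Fatou's lemma once more, the function $(1+|\xi|)^{\beta/2}\hat\mu_v(\xi)$ lies in $L^{2q}(\R^d)$ for almost every $v$ with $\ell(v)>0$.

Finally, $\mu_v$ has compact support. Hence $\hat\mu_v=(2\pi)^{-d}\hat\mu_v*\hat\chi$ for a function $\chi\in C_c^\infty(\R^d)$ equal to $1$ on that support. It follows that
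\[
(1+|\xi|)^{\beta/2}|\hat\mu_v(\xi)|\le\int(1+|\zeta|)^{\beta/2}|\hat\mu_v(\zeta)|\,(1+|\xi-\zeta|)^{\beta/2}|\hat\chi(\xi-\zeta)|\,d\zeta .
\]
The right-hand side is bounded in $\xi$ by H\"older's inequality. Letting $\beta$ increase to $s$ along a sequence finishes the proof.
\end{proof}

Our second key estimate starts from a fixed function whose slices have large Hausdorff dimension. It shows that a small random perturbation has many slices of large Fourier dimension.

\begin{proposition}\label{pr:stable}
Let $f\in\mathcal C$ be H\"older continuous of every order $\gamma<1$, and let $s>0$. Let $V\subset\R^m$ be a bounded Borel set of positive measure such that $\dH M(f,v)>s$ for all $v\in V$. Then $\Delta(E)\ge s$, and
\begin{equation}\label{eq:stable}
\liminf_{\eta\to0}\ \E\Leb\big\{v\in V:\ \dF M(f+\eta X,v)\ge s\big\}>0 .
\end{equation}
\end{proposition}

\begin{proof}
Note that $s<d$. Take $V'$ and $(\nu_v)$ from Lemma \ref{lem:select}, and set
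\[
\sigma=\int_{V'}\nu_v\,dv .
\]
This finite measure is carried by $E$, and its image under $Df$ is Lebesgue measure on $V'$. In this proof, constants may depend on $f$, $\sigma$ and $\gamma\in(0,1)$, but never on $\eta$.

\step{Step 1: $\sigma$ is a box measure.}
Fix a box $Q(a,r)$ and an index $l$ with $r_l=r_*$. If $t\in Q(a,r)$ and $Df(t)=v$, then $f(t_1)=f(t_l)-v_l$ lies within a distance $\lesssim r_*^\gamma$ of $f(a_l)-v_l$. By \eqref{eq:frostman}, $\nu_v(Q(a,r))\lesssim r_*^{\gamma s}$. Integrating in $v$, we get
\begin{equation}\label{eq:star}
\int_{Q(a,r)}h(Df(t))\,\sigma(dt)\lesssim r_*^{\gamma s}\int_{\R^m}h(v)\,dv\qquad\text{for all Borel }h\ge0 .
\end{equation}
For $t\in Q(a,r)$ and $i\ne l$, the vector $f(t_i)-f(t_l)$ lies within a distance $\lesssim r_i^\gamma$ of $f(a_i)-f(a_l)$. By \eqref{eq:A}, $Df$ maps the box into a set of measure $\lesssim w(r)^{\gamma d}$. Since $w(r)\ge r_*^{k-1}$, inequality \eqref{eq:star} gives
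\[
\sigma(Q(a,r))\lesssim r_*^{\gamma s}\,w(r)^{\gamma d}\le r_*^{\gamma s-(1-\gamma)m}\,w(r)^d .
\]
As $\gamma$ can be taken close to $1$, $\sigma$ is a box measure of every order $s'\in(0,s)$. In particular $\Delta(E)\ge s$.

Let $G=f+\eta X$, and write $\ell_\eta$ for the density given by Proposition \ref{pr:slices}. Applying that proposition along a sequence $s'\uparrow s$, we see that almost surely $\dF M(G,v)\ge s$ for almost every $v$ with $\ell_\eta(v)>0$. It is therefore enough to prove
\begin{equation}\label{eq:survive}
\liminf_{\eta\to0}\ \E\Leb\{v\in V':\ \ell_\eta(v)>0\}>0 .
\end{equation}

\step{Step 2: A two-point density.}
Let $t,t'\in K$ be such that all the numbers $r_i=\rho(t_i,t'_i)$ are positive. By Lemma \ref{lem:int}, this holds for $\sigma\otimes\sigma$-almost every pair. Choose $l$ with $r_l=r_*$, and put $Y_i=X^1(t_i)-X^1(t'_i)$. For all $(u_i)_{i\ne l}$,
\[
\sum_{i\ne l}u_i^2r_i^2\ \lesssim\ \Var\Big(\sum_{i\ne l}u_i(Y_i-Y_l)\Big)\ \lesssim\ \sum_{i\ne l}u_i^2r_i^2 .
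\]
The lower bound is Lemma \ref{lem:var} with $F=\{t'_1,\dots,t'_k\}$. The upper bound follows from (A1), because $r_l\le r_i$.

By \eqref{eq:A}, the Gaussian vector $DG(t)-DG(t')$ thus has a density $p_{t,t'}$ that satisfies $\sup p_{t,t'}\lesssim\eta^{-m}w(r)^{-d}$ and
\begin{equation}\label{eq:density}
p_{t,t'}(0)\lesssim\prod_{i\ne l}(\eta r_i)^{-d}\exp\Big(-\frac{c|y_i|^2}{\eta^2r_i^2}\Big),
\qquad y=A_l\big(Df(t)-Df(t')\big).
\end{equation}

\step{Step 3: A second moment bound, uniform in $\eta$.}
Since $\varphi_\ep*\ell_\eta\to\ell_\eta$ almost everywhere, Fatou's lemma gives
\[
\E\int\ell_\eta^2\,dv\le\liminf_{\ep\to0}\iint\E\,\varphi_{\sqrt2\ep}\big(DG(t)-DG(t')\big)\,\sigma(dt)\,\sigma(dt')
=\iint p_{t,t'}(0)\,\sigma(dt)\,\sigma(dt').
\]
The equality holds by dominated convergence, using the bound on $\sup p_{t,t'}$ and Lemma \ref{lem:int}.

Fix $t'$. Split the integral in $t$ according to the index $l$ and to the dyadic vector $\delta$ with $\delta_i/2<r_i\le\delta_i$ for all $i$. Each piece is contained in $Q(t',\delta)$. On it, \eqref{eq:density} gives $p_{t,t'}(0)\lesssim h(Df(t))$, where
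\[
h(v)=\prod_{i\ne l}(\eta\delta_i)^{-d}\exp\Big(-\frac{c\,|(A_l(v-Df(t')))_i|^2}{\eta^2\delta_i^2}\Big).
\]
The integral of $h$ over $\R^m$ is a constant that depends neither on $\eta$ nor on $\delta$. By \eqref{eq:star}, the piece contributes $\lesssim\delta_*^{\gamma s}$. These bounds are summable by \eqref{eq:dyadic}, and hence
\begin{equation}\label{eq:L2}
C_0:=\sup_{\eta>0}\ \E\int\ell_\eta(v)^2\,dv<\infty .
\end{equation}

\step{Step 4: Conclusion.}
For $\psi\in C_c(\R^m)$, dominated convergence shows that as $\eta\to0$,
\[
\int\psi(v)\,\E\ell_\eta(v)\,dv=\E\int\psi\big(Df(t)+\eta DX(t)\big)\,\sigma(dt)\longrightarrow\int_{V'}\psi(v)\,dv .
\]
The functions $\E\ell_\eta$ are bounded in $L^2$ by \eqref{eq:L2}, so they converge weakly in $L^2$ to $\one_{V'}$. In particular, $\E\int_{V'}\ell_\eta\,dv\to\Leb(V')>0$. The Cauchy--Schwarz inequality gives
\[
\Big(\E\int_{V'}\ell_\eta\,dv\Big)^2\le C_0\;\E\Leb\{v\in V':\ell_\eta(v)>0\},
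\]
and \eqref{eq:survive} follows.
\end{proof}

We can now compare the two dimensions on the same path.

\begin{proof}[Proof of Theorem \ref{th:general}]
Fix a rational number $s>0$, and let
\[
\mathcal B=\big\{(f,v)\in\mathcal C\times\R^m:\ \dF M(f,v)<s<\dH M(f,v)\big\}.
\]
This set is universally measurable by Lemma \ref{lem:select}. It is invariant under $(f,v)\mapsto(\alpha f,\alpha v)$ for $\alpha>0$, because $M(\alpha f,\alpha v)=\alpha M(f,v)$. By Lemma \ref{lem:CM}, the Salem property will follow once we show that $(P\otimes\Leb)(\mathcal B)=0$.

\step{Step 1: Continuity under resampling.}
Let $X'$ be an independent copy of $X$, and put $\alpha_\eta=(1+\eta^2)^{-1/2}$. Then $\alpha_\eta(X+\eta X')$ has law $P$. We claim that for every $\Psi\in L^1(P\otimes\Leb)$,
\begin{equation}\label{eq:OU}
\lim_{\eta\to0}\ \E\int_{\R^m}\big|\Psi\big(\alpha_\eta(X+\eta X'),\alpha_\eta v\big)-\Psi(X,v)\big|\,dv=0 .
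\end{equation}
This is a form of the strong continuity of the Ornstein--Uhlenbeck semigroup. If $\Psi$ is bounded, continuous and zero for large $|v|$, it follows from dominated convergence. Such functions are dense in $L^1$, and the expression under the limit is at most $(\alpha_\eta^{-m}+1)\|\Psi\|_{L^1}$. This proves the claim.

For $R>0$, let $V_R(f)=\{v:|v|\le R,\ (f,v)\in\mathcal B\}$. Apply \eqref{eq:OU} to $\Psi=\one_{\mathcal B}\one_{\{|v|\le R\}}$, and use the scale invariance of $\mathcal B$. We obtain
\begin{equation}\label{eq:zero}
\lim_{\eta\to0}\ \E\Leb\big\{v\in V_R(X):\ (X+\eta X',v)\notin\mathcal B\big\}=0 .
\end{equation}

\step{Step 2: The Salem property.}
Suppose that $(P\otimes\Leb)(\mathcal B)>0$. Then there is $R$ such that, with positive probability, $V_R(X)$ has positive measure and $X$ is H\"older continuous of every order $\gamma<1$. Fix such a realization $f$ of $X$. Apply Proposition \ref{pr:stable} to $f$, to a Borel subset of $V_R(f)$ of positive measure, and to the field $X'$. A pair whose slice has Fourier dimension at least $s$ is not in $\mathcal B$, so
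\[
\liminf_{\eta\to0}\ \E\Leb\big\{v\in V_R(f):\ (f+\eta X',v)\notin\mathcal B\big\}>0 .
\]
Integrate in $f$ with respect to $P$, and use Fatou's lemma along a sequence $\eta\to0$. The result contradicts \eqref{eq:zero}. Hence $\PP((X,0)\in\mathcal B)=0$ for every rational $s>0$, and $M(X,0)$ is almost surely Salem.

\step{Step 3: The essential supremum.}
Suppose that $\dH M(X,0)>s>0$ with positive probability. By Lemma \ref{lem:CM} and Fubini's theorem, some pair $(f,V)$ satisfies the assumptions of Proposition \ref{pr:stable}. Thus $s\le\min\{d,\Delta(E)\}$.

Conversely, let $\sigma$ be a box measure of order $s$. Proposition \ref{pr:slices} with $g=0$ and $\eta=1$ shows that almost surely $\dF M(X,v)\ge\min\{s,d\}$ on a set of $v$ of positive measure. By Lemma \ref{lem:CM}, the same inequality holds at $v=0$ with positive probability.
\end{proof}

It remains to return to fractional Brownian motion on $\R^N$.

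\begin{proof}[Proof of Theorem \ref{th:main}]
The $k$-tuples of distinct non-zero points are covered by countably many products $K_n$ of cubes as in Lemma \ref{lem:fbm}. Tuples with a zero coordinate contribute at most the point $0$ to $M(E)$. Hausdorff dimension is countably stable and Fourier dimension is monotone. Theorem \ref{th:general} therefore gives, almost surely,
\[
\dH M(E)=\sup_n\dH M(E\cap K_n)=\sup_n\dF M(E\cap K_n)\le\dF M(E).
\]
This proves (i).

A measure satisfying \eqref{eq:box-euclid} gives no mass to the sets $\{t_i=0\}$. It thus has a non-zero restriction to some $K_n$, and this restriction is a box measure of the same order. Conversely, a normalized box measure on $K_n$ satisfies \eqref{eq:box-euclid}, as one sees by moving the centers into the cubes and doubling the radii. Hence $\Delta(E)=\sup_n\Delta(E\cap K_n)$, and (ii) follows from Theorem \ref{th:general}.
\end{proof}

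\begin{proof}[Proof of Theorem \ref{th:full}]
Let $E$ be the set of $k$-tuples of distinct points of $U$, so that $M_k(U)=M(E)$. Denote the asserted dimension by $s_0$. Taking equal radii in \eqref{eq:box-euclid} shows that $\sigma$ gives mass $\lesssim R^{H(s+(k-1)d)}$ to small balls of radius $R$ in $\R^{kN}$. This forces $H(s+(k-1)d)\le kN$. By Theorem \ref{th:main}, $M_k(U)$ is almost surely Salem, with dimension at most $s_0$.

Assume now that $s_0>0$, and put $b=\min\{N/H,d\}$, so that $s_0=kb-(k-1)d$. For Lebesgue measure on a cube contained in $E$, the left-hand side of \eqref{eq:box-euclid} is at most a constant times
\[
(r_1\cdots r_k)^b=r_*^{\,b}\,w(r)^{b-d}\,w(r)^d\le r_*^{\,s_0}\,w(r)^d .
\]
Hence $\Delta(E)\ge s_0$. Applying this to balls, we see that for $s<s_0$ the events
\[
\Omega_R=\{\dH M_k(B(0,R))>s\},\qquad R>0,
\]
have positive probability. By self-similarity this probability does not depend on $R$. The events decrease as $R\downarrow0$, so their intersection has the same probability, and it is invariant under the scalings $X\mapsto\theta^{-H}X(\theta\,\cdot)$.

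These scalings form a mixing flow, because $X$ is Gaussian and, for fixed $a$ and $a'$,
\[
\E[X^1(a)\,\theta^{-H}X^1(\theta a')]=O(\theta^H+\theta^{1-H})\qquad\text{as }\theta\to0 .
\]
Therefore $\PP(\Omega_R)=1$. By stationarity of increments the same holds for balls with any center, and $U$ contains such a ball.
\end{proof}

\section{Other Gaussian fields}\label{s:other}

Theorem \ref{th:general} uses only Definition \ref{def:adm}. If the restrictions of $X$ to $T_1,\dots,T_k$ are independent and each is admissible, then $X$ is admissible. Thus the intersection of the images of Borel sets under independent fractional Brownian motions is almost surely Salem, even when their Hurst parameters and parameter spaces differ. We close with two further examples, in which $M(E)$ is again defined by \eqref{eq:ME}.

\begin{theorem}\label{th:other}
Let $X$ be a continuous field with $d$ i.i.d.\ coordinates of one of the following types.
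\begin{enumerate}[label=\textup{(\alph*)}]
\item $X^1$ solves $\partial_\tau u=\partial_x^2u+\dot W$ on $(0,\infty)\times\R$ with zero initial condition, where $\dot W$ is space-time white noise.
\item $X^1$ is Brownian motion indexed by a compact real tree $\mathcal T$ of finite upper box dimension with root $o$. That is, $X^1$ is centered Gaussian, $X^1(o)=0$ and $\E(X^1(a)-X^1(b))^2=\dist(a,b)$.
\end{enumerate}
Then $M(E)$ is almost surely a Salem set, for every $k\ge1$ and every Borel set $E$ of $k$-tuples of distinct parameters.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{th:main}, it suffices to check admissibility on small disjoint compact sets $T_1,\dots,T_k$, which avoid $o$ in case (b).

(a) Use the metric $|\tau-\tau'|^{1/4}+|x-x'|^{1/2}$ on each $T_i$. Condition (A1) is classical \cite[Chapter 3]{W86}. By Duhamel's formula, each $h\in C_c^\infty((0,\infty)\times\R)$ equals $\E[X^1(\cdot)Y]$, where $Y$ is the integral of $(\partial_\tau-\partial_x^2)h$ against $\dot W$. This gives (A3). For a bump function centered at $a$, of width $r^4$ in time and $r^2$ in space, we have $\E Y^2\lesssim r^{-8}r^6=r^{-2}$. Taking $r$ to be a small multiple of $\rho(a,F)$ in \eqref{eq:pitt} gives (A2).

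(b) Use the metric $\dist^{1/2}$ on each $T_i$. Covering numbers grow polynomially, so (A1) follows from Dudley's entropy bound. Let $\mathcal S$ be a finite union of geodesics issued from $o$, and let $\pi:\mathcal T\to\mathcal S$ be the nearest point map. If $h$ is Lipschitz on $\mathcal S$ and $h(o)=0$, the Wiener integral $Y=\int_{\mathcal S}h'\,dX^1$ satisfies
\[
\E[X^1(\cdot)Y]=h\circ\pi,\qquad\E Y^2=\int_{\mathcal S}|h'|^2 .
\]

For (A3), choose $\mathcal S$ so dense that the compact sets $\pi(T_1),\dots,\pi(T_k),\{o\}$ are disjoint. Then take $h$ equal to $1$ on $\pi(T_i)$ and to $0$ on the others.

For (A2), assume $a\notin F$ and let $\mathcal S$ be spanned by $o$, $a$ and $F$. Set $R=\dist(a,F\cup\{o\})$ and $h=(1-\dist(\cdot,a)/R)_+$. The part of $\mathcal S$ within distance $R$ of $a$ has length at most $(\#F+1)R$. Hence $\E Y^2\le(\#F+1)/R$. Since $R\gtrsim\rho(a,F)^2$, we conclude by \eqref{eq:pitt}.
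\end{proof}

Case (b) applies to almost every realization of the Brownian continuum random tree, which is coded by a H\"older continuous excursion and so has finite box dimension. The range of the corresponding Brownian snake \cite{LG99} is therefore almost surely a Salem set. So are the set of positions of the individuals at any fixed height, and the $k$-multiple points of both sets.

\begin{thebibliography}{DLMX21}

\bibitem[BP17]{BP17} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem[DLMX21]{DLMX21} R. C. Dalang, C. Y. Lee, C. Mueller and Y. Xiao, Multiple points of Gaussian random fields, \emph{Electron. J. Probab.} \textbf{26} (2021), no.~17.

\bibitem[DEK50]{DEK50} A. Dvoretzky, P. Erd\H os and S. Kakutani, Double points of paths of Brownian motion in $n$-space, \emph{Acta Sci. Math. (Szeged)} \textbf{12} (1950), 75--81.

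\bibitem[FOS14]{FOS14} J. M. Fraser, T. Orponen and T. Sahlsten, On Fourier analytic properties of graphs, \emph{Int. Math. Res. Not.} (2014), 2730--2745.

\bibitem[F67]{F67} B. Fristedt, An extension of a theorem of S. J. Taylor concerning the multiple points of the symmetric stable process, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} (1967), 62--64.

\bibitem[GHR84]{GHR84} D. Geman, J. Horowitz and J. Rosen, A local time analysis of intersections of Brownian paths in the plane, \emph{Ann. Probab.} \textbf{12} (1984), 86--107.

\bibitem[G81]{G81} A. Goldman, Points multiples des trajectoires de processus gaussiens, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 481--494.

\bibitem[K85]{K85} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[K93]{K93} J.-P. Kahane, Fractals and random measures, \emph{Bull. Sci. Math.} \textbf{117} (1993), 153--159.

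\bibitem[Ka72]{Ka72} R. Kaufman, Measures of Hausdorff-type, and Brownian motion, \emph{Mathematika} \textbf{19} (1972), 115--119.

\bibitem[Ke95]{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KX15]{KX15} D. Khoshnevisan and Y. Xiao, Brownian motion and thermal capacity, \emph{Ann. Probab.} \textbf{43} (2015), 405--434.

\bibitem[Ko78]{Ko78} N. K\^ono, Double points of a Gaussian sample path, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{45} (1978), 175--180.

\bibitem[LG99]{LG99} J.-F. Le Gall, \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}, Birkh\"auser, 1999.

\bibitem[M84]{M84} P. Mattila, Hausdorff dimension and capacities of intersections of sets in $n$-space, \emph{Acta Math.} \textbf{152} (1984), 77--105.

\bibitem[M15]{M15} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

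\bibitem[Mu18]{Mu18} S. Mukeru, The zero set of fractional Brownian motion is a Salem set, \emph{J. Fourier Anal. Appl.} \textbf{24} (2018), 957--999.

\bibitem[P78]{P78} L. D. Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 309--330.

\bibitem[R84]{R84} J. Rosen, Self-intersections of random fields, \emph{Ann. Probab.} \textbf{12} (1984), 108--119.

\bibitem[SX06]{SX06} N.-R. Shieh and Y. Xiao, Images of Gaussian random fields: Salem sets and interior points, \emph{Studia Math.} \textbf{176} (2006), 37--60.

\bibitem[T98]{T98} M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, \emph{Probab. Theory Related Fields} \textbf{112} (1998), 545--563.

\bibitem[Ta66]{Ta66} S. J. Taylor, Multiple points for the sample paths of the symmetric stable process, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{5} (1966), 247--264.

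\bibitem[W86]{W86} J. B. Walsh, An introduction to stochastic partial differential equations, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\bibitem[WX10]{WX10} D. Wu and Y. Xiao, Regularity of intersection local times of fractional Brownian motions, \emph{J. Theoret. Probab.} \textbf{23} (2010), 972--1001.

\end{thebibliography}

\end{document}
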